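# Off-diagonal Ramsey multiplicity without flag algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moss and Noel introduced the balanced Ramsey multiplicity constant, proved a duality theorem for it, and determined it for three specific pairs of graphs using computer-generated flag algebra certificates. We prove all of these results by elementary arguments that can be checked by hand. We also characterise equality for the hardest pair, the diamond and the moth.

## 1. Introduction

A *graphon* is a symmetric measurable function $W:[0,1]^2\to[0,1]$. We call $W$ red and $1-W$ blue. For a graph $H$ and a bounded symmetric kernel $U$, put
$$t(H,U)=\int\prod_{ij\in E(H)}U(x_i,x_j).$$
A finite graph is identified with the step graphon of its adjacency matrix. For $\lambda\in[0,2]$, Moss and Noel [MN] define
$$c_\lambda(H_1,H_2)=\liminf_{v(G)\to\infty}\big[\lambda\,t(H_1,G)+(2-\lambda)\,t(H_2,\overline G)\big],\qquad c(H_1,H_2)=\sup_\lambda c_\lambda(H_1,H_2).$$

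We use one external result, the theorem of Lovász and Szegedy [LS]: the pointwise limits of $t(\cdot,G_n)$, for graph sequences with $v(G_n)\to\infty$, are exactly the functions $t(\cdot,W)$ for graphons $W$. Hence
$$\mathcal A=\{(t(H_1,W),\,t(H_2,1-W)) : W\text{ a graphon}\}$$
is the set of limit points of $(t(H_1,G),t(H_2,\overline G))$. So $\mathcal A$ is compact, and
$$c_\lambda(H_1,H_2)=\min_{\mathcal A}\ell_\lambda,\qquad\text{where }\ell_\lambda(a_1,a_2)=\lambda a_1+(2-\lambda)a_2 .$$

Let $\mathcal A_+$ and $\mathcal A_-$ be the parts of $\mathcal A$ where $a_1\ge a_2$ and $a_1\le a_2$, respectively. An *$\alpha$-certificate* is a pair of graphons, one giving a point of $\mathcal A_+$ and the other a point of $\mathcal A_-$, such that for some $\lambda$ both points satisfy $\ell_\lambda\le\alpha$.

The *banner* $B$ is $C_4$ with a pendant edge. The *diamond* $D$ is $K_4$ minus an edge. The *moth* $M$ consists of two disjoint triangles joined by an edge. The main results of [MN] are the following.

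**Theorem 1** ([MN, Theorem 3.6]). *If $H_1$ and $H_2$ each have an edge, then $c(H_1,H_2)$ is the least $\alpha$ for which an $\alpha$-certificate exists.*

**Theorem 2** ([MN, Theorems 1.9–1.11]).

- (a) $c(C_5,B)=c_1(C_5,B)=1/16$.
- (b) $c(K_3,C_5)=c_{10/17}(K_3,C_5)=3/34$.
- (c) $c(D,M)=c_{5/6}(D,M)=1/36$.

### Previous proofs and what is new

The only earlier proofs of Theorem 2 that I know are those in [MN]. Their lower bounds use positive semidefinite matrices, with the case checks given in an ancillary file. We replace them as follows.

| Pair | Proof in [MN] | Proof here |
|---|---|---|
| $(C_5,B)$ | four $8\times8$ matrices; 34 graphs checked | an expansion and one square |
| $(K_3,C_5)$ | one $6\times6$ matrix; 34 graphs checked | an expansion and a parity count in $K_5$ |
| $(D,M)$ | matrices of orders $8,20,16,16,16$, with numerators of up to 13 digits; 156 graphs checked | triangle counting, Cauchy–Schwarz, and one quartic in two variables |

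The proof of (c) also gives an equality condition that is not in [MN] (Theorem 4). Theorem 1 follows directly from the intermediate value theorem.

The extremal colourings and the values of $\lambda$ are taken from [MN]. Expansion about the constant graphon $1/2$ is standard in the study of common graphs; Chen [C] recently used it to remove flag algebras from two other proofs. We also use Seidel's switching operation, Goodman's triangle counting [G], and the idea of summing codegrees over a triangle from work on books in graphs [KN, BN].

**Notation.** We write $Uf(x)=\int U(x,y)f(y)\,dy$ and $\bar f=\int f$. Norms and inner products are those of $L^2[0,1]$. If $|U|\le1$, then $\|Uf\|\le\|f\|$.

## 2. Duality

**Proof of Theorem 1.** Put $m_\pm(\lambda)=\min_{\mathcal A_\pm}\ell_\lambda$. Both functions are continuous and nonnegative, $m_+$ is nondecreasing, and $m_-$ is nonincreasing. The constant graphons $1$ and $0$ give $m_+(0)=m_-(2)=0$. So $m_+$ and $m_-$ take a common value $\alpha^*$ at some $\lambda^*$. By monotonicity, every $\lambda$ satisfies
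$$\min\{m_+(\lambda),m_-(\lambda)\}\le\alpha^*\le\max\{m_+(\lambda),m_-(\lambda)\},$$
with equality throughout at $\lambda^*$. The left side is $c_\lambda(H_1,H_2)$. The right side is the least $\alpha$ that has a certificate using this $\lambda$. ∎

The other general theorems of [MN] can also be read off from $\mathcal A$.

First, $c_\lambda(H,H)$ is concave in $\lambda$ and symmetric about $1$. Thus $c(H,H)=c_1(H,H)$, the usual Ramsey multiplicity constant.

Next let $e_i=e(H_i)\ge1$ and choose $p\in(0,1)$ with $p^{e_1}=(1-p)^{e_2}$. The constant graphon $p$ gives $c(H_1,H_2)\le2p^{e_1}$, with equality exactly when it minimises some $\ell_\lambda$. That $\lambda$ must be the unique one for which the convex function
$$\phi(r)=\lambda r^{e_1}+(2-\lambda)(1-r)^{e_2}$$
is stationary at $p$. Minimality for this $\lambda$ is the definition of a $(p,1-p)$-common pair [BMN]. If both graphs are Sidorenko, meaning that $t(H_i,W)\ge t(K_2,W)^{e_i}$ for all $W$, then $\ell_\lambda\ge\phi(t(K_2,W))\ge\phi(p)$. In that case $c(H_1,H_2)=2p^{e_1}$.

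## 3. The two pairs with a five-cycle

Write the colour in which five-cycles are counted as $V=(1+U)/2$, so $|U|\le1$. Put
$$h=U1,\qquad u_k=\langle1,U^k1\rangle,\qquad s_k=t(C_k,U).$$
Here $u_k$ is the density in $U$ of the path with $k$ edges. In particular $u_2=\|h\|^2$, $u_3=\langle h,Uh\rangle$ and $u_4=\|Uh\|^2\ge0$. Since $|h|\le1$ and $|Uh|\le1$,
$$|u_3|,\quad |u_1u_2|,\quad \Big|\int h^3\Big|,\quad |\langle h^2,Uh\rangle|\quad\text{are all at most }u_2. \tag{1}$$
Expanding over subsets of the edges gives
$$32\,t(C_5,V)=1+5u_1+5(u_2+u_1^2)+5(u_3+u_1u_2)+5u_4+s_5. \tag{2}$$

**Proof of Theorem 2(a).** The same expansion, grouped by number of edges, gives
$$\begin{aligned}32\,t(B,1-V)={}&1-5u_1+(6u_2+4u_1^2)-\Big(6u_3+3u_1u_2+\int h^3\Big)\\&+\big(s_4+2u_4+2\langle h^2,Uh\rangle\big)-t(B,U).\end{aligned}$$
Add (2) and apply (1) to obtain
$$32\big[t(C_5,V)+t(B,1-V)\big]\ge2+5u_2+7u_4+s_4+s_5-t(B,U).$$
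With $K(x,y)=\int U(x,v)U(v,y)\,dv$, we have
$$0\le\tfrac12\iiint\big(1-U(y,z)\big)\big(K(x,y)-K(x,z)\big)^2=s_4+s_5-t(B,U)-u_4 .$$
Hence $c_1(C_5,B)\ge1/16$. The constant graphon $1/2$ gives $c_\lambda(C_5,B)\le1/16$ for every $\lambda$. ∎

**Lemma 3.** *If $|U|\le1$, then $3s_5\ge5s_3-2$.*

*Proof.* Give the edges of $K_5$ weights in $[-1,1]$, and give each cycle the product of its edge weights. It suffices to prove the inequality for the mean weights of the twelve five-cycles and the ten triangles, since we can then integrate with weights $U(x_i,x_j)$. The inequality is affine in each weight, so assume that all weights are $\pm1$. If $k$ triangles and $m$ five-cycles are negative, it reads $m\le2k$.

Some vertex lies in $e\le3k/5$ negative triangles. Reversing all signs at a vertex preserves cycle weights, so we may make the four edges at this vertex positive. Exactly $e$ edges are then negative.

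- If $e=0$, then $m=0$.
- If $e$ is odd, then $k\ge3$. The five-cycles form six complementary pairs, each with exactly one negative member, so $m=6$.
- If $e=2$, then $k\ge4$. Each edge lies in six five-cycles, and any two edges lie together in at least two, so $m\le8$.
- If $e\ge4$, then $k\ge7$, while $m\le12$. ∎

**Proof of Theorem 2(b).** We have $8\,t(K_3,1-V)=1-3u_1+3u_2-s_3$. By (2), (1) and Lemma 3,
$$40\,t(K_3,1-V)+96\,t(C_5,V)=8-5s_3+3s_5+15(2u_2+u_3+u_1u_2+u_1^2+u_4)\ge6.$$
Dividing by $68$ gives $c_{10/17}(K_3,C_5)\ge3/34$.

For the upper bound, $K_2$ gives the point $(0,1/16)\in\mathcal A_-$. The triangular prism has adjacency eigenvalues $3,1,0,0,-2,-2$, and its complement with loops has eigenvalues $3,-1,0,0,2,2$. It therefore gives $(1/18,17/432)\in\mathcal A_+$. Both points have $\ell_{10/17}=3/34$, so Theorem 1 finishes the proof. ∎

## 4. The diamond and the moth

For a graphon $W$, define the degree, codegree and rooted triangle density by
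$$d=W1,\qquad q(x,y)=\int W(x,v)W(y,v)\,dv,\qquad \rho(x)=\int W(x,y)q(x,y)\,dy.$$
Let $\tau$ be the analogue of $\rho$ for $1-W$. Then
$$t(D,W)=\iint Wq^2,\qquad t(M,1-W)=\langle\tau,(1-W)\tau\rangle .$$
Put $S=2W-1$ and $\delta=d-\frac12$, so that $S1=2\delta$. Expanding the product that defines $\tau$ gives Goodman's identity at a vertex:
$$\rho+\tau=\tfrac14+\delta^2+S\delta. \tag{3}$$

**Theorem 4.** *Every graphon $W$ satisfies*
$$F:=5\,t(D,W)+7\,t(M,1-W)-\tfrac16\ge0 .$$
*Equality holds if and only if $d=1/2$ almost everywhere and $q=1/6$ almost everywhere on $\{W>0\}$.*

If these two conditions hold, then $\rho=1/12$, and $\tau=1/6$ by (3). Thus $t(D,W)=t(M,1-W)=1/72$ and $F=0$. The tensor product $K_3\times K_4$ satisfies both conditions: it has 12 vertices, it is 6-regular, and each edge lies in two triangles. So $c_\lambda(D,M)\le1/36$ for every $\lambda$, and Theorem 4 implies Theorem 2(c).

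To prove Theorem 4, **assume that $t(D,W)\le1/30$**, since otherwise $F>0$. Put
$$\sigma=\tau+d-\tfrac23 .$$
Both $\sigma$ and $\delta$ vanish in the extremal example. The key point is that when there are few diamonds, $\sigma$ must nearly sum to zero on a typical red triangle (Step 2). Goodman's triangle bound then reduces the problem to a polynomial inequality in $\sigma$ and $\delta$.

### Step 1. The range of $\sigma$

We claim that, at every point,
$$\tfrac12d^2-\tfrac{17}{60}\le\sigma\le\tfrac13 . \tag{4}$$
The upper bound follows from $\tau\le(1-d)^2\le1-d$.

For the lower bound, fix $x$ and consider its blue neighbourhood, that is, the measure $d\mu(y)=(1-W(x,y))\,dy$. Put
$$m=1-d(x),\qquad\theta=\iint W\,d\mu\,d\mu=m^2-\tau(x),\qquad j=2\theta-m^2 .$$
Then $\sigma(x)=\frac12d(x)^2-\frac16-\frac j2$, so we need $j\le7/30$.

Suppose that $j>7/30$. With $f(y)=\int W(y,v)\,d\mu(v)$ we have $q(y,y')\ge f(y)+f(y')-m$. Therefore
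$$\iint Wq\,d\mu\,d\mu\ge2\int f^2\,d\mu-m\theta\ge\frac{2\theta^2}m-m\theta=\frac{\theta j}m .$$
By Cauchy–Schwarz, the square of the left side is at most $\theta\,t(D,W)$. Hence
$$t(D,W)\ge\frac{\theta j^2}{m^2}\ge\frac{(1+j)j^2}2>\frac{1813}{54000}>\frac1{30},$$
a contradiction.

### Step 2. Summing over a red triangle

For three points $x_1,x_2,x_3$, put
$$s=\sum_i\sigma(x_i),\qquad Q=\sum_{i<j}q(x_i,x_j),\qquad n=1-\sum_i d(x_i)+Q .$$
By inclusion–exclusion,
$$n=\int\Big[\prod_iW(x_i,v)+\prod_i\big(1-W(x_i,v)\big)\Big]dv\ge0.$$
Also $Q\le1+2n$, because $ab+bc+ca\le1+2abc$ on $[0,1]^3$. We claim that, whenever $Q>0$,
$$n+\frac{2\,(n+\frac74s)^2}{3Q}\ge\frac74s^2. \tag{5}$$
By (4), $-17/20\le s\le1$.

*Case $s\ge-3/7$.* Replace $Q$ by $1+2n$ and clear denominators. It suffices that
$$8n^2+\tfrac78s^2+n\big(3+7s-\tfrac{21}2s^2\big)\ge0.$$
This holds because $8n^2+\frac78s^2\ge5n|s|$, and $3+7s+5|s|-\frac{21}2s^2>0$ on $[-\frac37,1]$.

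*Case $s\le-3/7$.* By (4), $d\le2d^2+\frac18\le4\sigma+\frac{151}{120}$, and so $Q\le n+4s+\frac{111}{40}$. Apply $y^2/Q\ge-\frac87y-\frac{16}{49}Q$ with $y=n+\frac74s$. The left side of (5) is then at least
$$\frac{3n-324s-88.8}{147}.$$
So it suffices that $-324s-88.8\ge257.25\,s^2$. By convexity we need only check the endpoints $s=-\frac37$ and $s=-\frac{17}{20}$, where $50.05\ldots>47.25$ and $186.6>185.86\ldots$. This proves (5).

Write $\int_\triangle$ for integration over triples with weight $\prod_{i<j}W(x_i,x_j)$. The three codegrees are positive almost everywhere for this measure. By the definition of $n$,
$$3\,t(D,W)=\int_\triangle Q=\int_\triangle n+\int(3d-1)\rho. \tag{6}$$

For a second estimate, put
$$u=d-\tfrac13-\tfrac74\sigma,\qquad\varepsilon(x,y)=q(x,y)-\tfrac12\big(u(x)+u(y)\big).$$
The three values of $\varepsilon$ on a triple sum to $n+\frac74s$. By Cauchy–Schwarz,
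$$\iint W\varepsilon^2\ge\frac13\int_\triangle\sum_{i<j}\frac{\varepsilon(x_i,x_j)^2}{q(x_i,x_j)}\ge\int_\triangle\frac{(n+\frac74s)^2}{3Q}.$$
Expanding $\varepsilon^2$ and using $\frac14(u(x)+u(y))^2\le\frac12(u(x)^2+u(y)^2)$, we get
$$t(D,W)\ge\int_\triangle\frac{(n+\frac74s)^2}{3Q}+2\int u\rho-\int d\,u^2 .$$
Add twice this inequality to (6). Since $4u+3d-1=7(\frac13-\tau)$, inequality (5) gives
$$5\,t(D,W)\ge\frac74\int_\triangle s^2+7\int\big(\tfrac13-\tau\big)\rho-2\int d\,u^2. \tag{7}$$

### Step 3. Eliminating the triangle counts

Let $T$ be the kernel $T(x,y)=S(x,y)+\frac12$, and write $T_{ij}=T(x_i,x_j)$. We use Goodman's bound in the form
$$\prod_{i<j}W(x_i,x_j)\ge\tfrac16\big(T_{12}T_{13}+T_{12}T_{23}+T_{13}T_{23}\big)-\tfrac18 .$$
To check it, note that both sides are affine in each value of $W$. For a triple with $3,2,1,0$ red edges, the right side equals $1,0,-\frac13,0$, respectively.

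Multiply by $s^2$ and integrate. With $X=T\sigma$ and $a=T1=\frac12+2\delta$, so that $Ta=\frac a2+2T\delta$, we obtain
$$\begin{aligned}\int_\triangle s^2&\ge\int\Big[\tfrac12a^2\sigma^2+\sigma^2\,Ta+2a\sigma X+X^2-\tfrac38\sigma^2\Big]-\tfrac34\bar\sigma^2\\&=\int\Big[(2\delta+2\delta^2)\sigma^2+(1+4\delta)\sigma X+X^2\Big]+2\langle\sigma^2,T\delta\rangle-\tfrac34\bar\sigma^2 .\end{aligned}\tag{8}$$

The other terms are computed exactly. Write $g=\tau-\frac16=\sigma-\delta$. From (3) and $\int S\delta=2\int\delta^2$,
$$\int\big(\tfrac13-\tau\big)\rho=\tfrac1{72}+\int\big[-\tfrac14g+g^2+\tfrac12\delta^2-g\delta^2\big]-\langle g,S\delta\rangle .$$
Directly from the definitions,
$$t(M,1-W)=\tfrac1{72}+\int\big[\tfrac16g-\tfrac1{36}\delta-\tfrac13g\delta\big]+\tfrac12\bar g^2-\tfrac12\langle g,Sg\rangle,$$
$$2d\,u^2=(1+2\delta)\big(\tfrac16+\delta-\tfrac74\sigma\big)^2 .$$
Combine these three identities with (7). The constant and linear terms cancel, leaving
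$$\tfrac47F\ge\int_\triangle s^2+\int L+2(\bar\sigma-\bar\delta)^2+2\langle\delta,S\delta\rangle-2\langle\sigma,S\sigma\rangle,$$
where
$$L=\tfrac94\sigma^2-\tfrac{20}3\sigma\delta+\tfrac{134}{21}\delta^2+\tfrac{20}7\delta^3-\tfrac72\sigma^2\delta .$$
Now insert (8) and use $\langle f,Sf\rangle=\langle f,Tf\rangle-\frac12\bar f^2$:
$$\begin{aligned}\tfrac47F\ge{}&\int\Big[L+(2\delta+2\delta^2)\sigma^2+(4\delta-1)\sigma X+X^2\Big]\\&+2\langle\delta+\sigma^2,T\delta\rangle+\tfrac94\bar\sigma^2-4\bar\sigma\bar\delta+\bar\delta^2 .\end{aligned}\tag{9}$$

### Step 4. Completing squares

Put $z=\delta-\frac25\sigma$ and $\gamma=\int\sigma^2$. Then
$$2\langle\delta+\sigma^2,T\delta\rangle=\tfrac45\langle\delta+z+\sigma^2,X\rangle+2\langle z+\sigma^2,Sz\rangle+\bar z^2+\gamma\bar z .$$
After this substitution, (9) contains three kinds of terms that are not integrals of polynomials in $\sigma$ and $\delta$.

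The terms containing $X$ are $X^2+bX\ge-b^2/4$, where
$$b=(4\delta-1)\sigma+\tfrac45(\delta+z+\sigma^2)=1.6\,\delta-1.32\,\sigma+4\sigma\delta+0.8\,\sigma^2 .$$

Since $\|Sz\|\le\|z\|$, the term containing $S$ satisfies
$$2\langle z+\sigma^2,Sz\rangle\ge-\int\big[(z+\sigma^2)^2+z^2\big].$$

The products of means add up to
$$0.81\,\bar\sigma^2-3.2\,\bar\sigma\bar z+2\bar z^2+\gamma\bar z\ \ge\ -\tfrac54\big(\bar z-\tfrac25\gamma\big)^2\ \ge\ -\tfrac54\int\big(z-\tfrac25\sigma^2\big)^2 .$$
The first inequality holds because $3.2^2<4\cdot0.81\cdot3.25$, and the second is Cauchy–Schwarz.

Together these bounds give
$$\tfrac47F\ge\int P(\sigma,\delta),\qquad P=L+(2\delta+2\delta^2)\sigma^2-\tfrac14b^2-\tfrac{13}4z^2-z\sigma^2-\tfrac65\sigma^4 . \tag{10}$$

### Step 5. The polynomial is positive

By (4), $(\sigma,\delta)$ takes values in the half-strip
$$\Omega=\{|\sigma|\le\tfrac13,\ \delta\ge-\tfrac12\}.$$
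We show that $P>0$ on $\Omega$ except at the origin. Expanding gives $21P=P_2+P_3-P_4$, with the exact coefficients
$$\begin{aligned}P_2&=27.1824\,\sigma^2-63.224\,\sigma\delta+52.31\,\delta^2,\\P_3&=19.488\,\sigma^3-10.5\,\sigma^2\delta-67.2\,\sigma\delta^2+60\,\delta^3,\\P_4&=\sigma^2\big(28.56\,\sigma^2+33.6\,\sigma\delta+42\,\delta^2\big).\end{aligned}$$
The two quadratic forms here are positive definite. So, for $(\sigma,\delta)\ne(0,0)$, the function
$$r\mapsto21P(r\sigma,r\delta)/r^2=P_2+rP_3-r^2P_4$$
is concave and is positive at $r=0$. On the ray $\sigma=0$, $\delta>0$, clearly $P>0$. Every other ray from the origin meets the boundary of $\Omega$, so it suffices to check the three sides.

On the side $\sigma=\frac13$, write $\delta=\frac14+e$ with $e\ge-\frac34$. Then
$$21P=0.033\ldots+(0.385\ldots)\,e+(70.24\ldots+60e)\,e^2 .$$
On the side $\sigma=-\frac13$, write $\delta=-\frac15+e$ with $e\ge-\frac3{10}$. Then
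$$21P=0.037\ldots+(0.335\ldots)\,e+(34.04\ldots+60e)\,e^2 .$$
Both expressions exceed $0.03-0.4|e|+16e^2$, which is positive.

On the side $\delta=-\frac12$,
$$21P=(5.5775+14.812\,\sigma)+\sigma^2\big(21.9324+36.288\,\sigma-28.56\,\sigma^2\big),$$
and both brackets are positive for $|\sigma|\le\frac13$.

By (10), $F\ge0$. If $F=0$, then $\sigma=\delta=0$ almost everywhere. Thus $d=1/2$, $\tau=1/6$ and, by (3), $\rho=1/12$. It follows that $t(M,1-W)=1/72$, and hence $t(D,W)=1/72$. Finally,
$$\iint W\big(q-\tfrac16\big)^2=\tfrac1{72}-\tfrac1{36}+\tfrac1{72}=0 .$$
This proves Theorem 4 and completes the proof of Theorem 2. ∎
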